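# On the largest eigenvalues of sums of squared sample autocovariance matrices, with application to the Lam–Yao conjecture and to the estimation of the number of factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an $M$-dimensional time series made of $r$ serially dependent factors and a white noise, observed at $N$ instants. Lam and Yao (2012) estimate $r$ by minimizing the ratio of consecutive eigenvalues of the sum of the first $L$ squared sample autocovariance matrices. They conjectured that the ratios of index larger than $(L+1)r$ tend to 1, and they left the consistency of their estimator open. We answer both questions, whatever the relative growth of $M$ and $N$. The conjecture holds when the noise covariance has no spike. Its index is sharp, and spikes can make it fail. The estimator is consistent if $L=1$ or $M/N\to0$. Otherwise it tends to $r$ or to $Lr$, according to whether an explicit constant is below or above 1. Both cases occur for strong factors and Gaussian noise. A modified ratio is consistent in all these regimes.

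## I. Introduction

### A. The problem addressed and the results.

Panels of financial, economic or environmental series often have as many components as observation times. A common way to reduce their dimension is to assume that all the serial dependence comes from a few latent factors. Their number has to be estimated first, and the eigenvalue ratio of Lam and Yao [2] is a widely used rule for doing so.

The model of [2], [3] is
$$y_n=A_Nx_n+v_n,\qquad n=1,\dots,N,\tag{1.1}$$
where $A_N$ is a deterministic $M\times r$ matrix with $A_N^TA_N=I_r$, $x$ is the factor process and $v$ is a white noise. Put
$$\hat R_k=\frac1N\sum_{n=1}^{N-k}(y_{n+k}-\bar y)(y_n-\bar y)^T,\qquad \hat S=\sum_{k=1}^L\hat R_k\hat R_k^T,$$
and let $\hat\lambda_1\ge\hat\lambda_2\ge\dots$ be the eigenvalues of $\hat S$. Dividing by $N-k$ instead of $N$ multiplies each of them by $1+O(1/N)$ and changes nothing below. The estimator is
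$$\hat r=\operatorname*{argmin}_{1\le j\le j_N}\ \hat\lambda_{j+1}/\hat\lambda_j .\tag{1.2}$$

Lam and Yao showed that the $r$-th ratio tends to 0 while the earlier ones do not. This rules out underestimation. They could not evaluate the later ratios, and they conjectured [2, Section 3] that
$$\hat\lambda_{j+1}/\hat\lambda_j\to1\ \text{ in probability, for each fixed } j>(L+1)r.\tag{1.3}$$
The consistency of $\hat r$ also depends on the ratios of index $r+1,\dots,(L+1)r$, which (1.3) does not cover.

Our starting point is an idea of Tieplova and Loubaton [1], who studied another question, the order of a state-space model. They write the autocovariances as the product of a "future" and a "past" data matrix. The signal, together with its cross terms with the noise, is then a finite rank perturbation of the hermitized noise product. The outliers are counted by the negative eigenvalues of a small matrix, and the cross terms turn out to create outliers of their own. We apply this count on three different scales.

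In Section II we locate the upper edge of the noise spectrum in every regime of $M/N$. We deduce (1.3) with no assumption on the factors (Theorem 2.2).

In Section III the factors are independent of the noise and have a diverging variance of order $s_N$. With $c_N=M/N$, we obtain the exact first-order behaviour of all the remaining eigenvalues (Theorem 3.1).

| Indices | Order of $\hat\lambda_j$ | The factors enter the limit through |
|---|---|---|
| $1\le j\le r$ | $s_N^2$ | their autocovariances |
| $r<j\le Lr$ | $s_Nc_N$ | the covariance of their past, on a subspace |
| $Lr<j\le(L+1)r$ | $c_N(1+c_N)$ | their past–present canonical correlations |

The spectrum thus has two gaps when $L\ge2$. Their relative sizes have the same order unless $c_N\to0$, however strong the factors are. In Section IV we determine which gap (1.2) selects (Theorem 4.1), give examples where $\hat r\to Lr$, and correct the estimator. The more technical steps are gathered in the Appendix.

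### B. On the existing literature.

For one lag and i.i.d. noise entries, the limit distribution and the largest eigenvalue were obtained in [5], [6] when $c_N$ has a positive limit, and in [7] when $c_N\to0$. Fourth moments suffice for these results, whereas we need slightly more. Li, Wang and Yao [4] added factors of bounded strength, which gives (1.3) for $L=1$ in their model. Diverging spikes at a single lag are studied in [9].

The papers [1], [8] treat square block Hankel matrices of autocovariances, with Gaussian noise, bounded signals and $M$ proportional to $N$. Their matrix corresponds to $\hat S$ only when $L=1$, where the second group of the table is empty.

With several lags, limit eigenvalue distributions are available [14], but they do not control individual eigenvalues. For complex Gaussian noise, cyclic lags and $M$ proportional to $N$, the convergence of the noise norm can be deduced from [15].

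Consistency has been proved for other estimators. These include ratios with an added ridge term [10], [11], ratios of eigenvalues computed lag by lag [12], and ratios based on the covariance matrix [13]. To our knowledge, neither (1.3) for several lags nor the consistency of (1.2) itself had been settled.

We use the linearization of [20] and the comparison theorems of [16], [17]. The factorization in Lemma 1.3 is of the type used by Lehner [18]. The reduction of outliers to a small matrix is classical for simpler models [21].

### C. Assumptions, notations and basic tools.

**Assumptions.** The following hold throughout.

- $L$ and $r$ are fixed, $M=M(N)\to\infty$, and $\tau_N=M/(M+N)\to\tau\in[0,1]$. The values $\tau=0$ and $\tau=1$ mean $M\ll N$ and $M\gg N$.
- $v_n=R_N^{1/2}\xi_n$. The entries of $\Xi=(\xi_1,\dots,\xi_N)$ are real and independent, with mean 0, variance 1 and uniformly bounded moments of some order $q>4$.
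- $R_N\ge t_-I$ for some $t_->0$. The eigenvalue distribution of $R_N$ tends to a compactly supported law $\omega$. There is no spike: $\|R_N\|\to t_+=\max\operatorname{supp}\omega$.

This includes the independent sub-Gaussian noise used for the refined bounds of [2].

**Notations.** We put
$$d_N=c_N(1+c_N),\qquad \nu_N^2=N\sqrt{d_N}=\sqrt{M(M+N)},\qquad \bar t=\int t\,d\omega(t).$$
Limits of random quantities are in probability, and "w.h.p." means with probability tending to 1. Errors on matrices are measured in spectral norm. The letters $\kappa$ and $\kappa_0$ denote constants independent of $N$, with $0<\kappa_0<1$.

Let $J$ be the $N\times N$ shift, $J_{ij}=\mathbf 1_{j=i+1}$. Let $\Pi=I-\mathbf 1\mathbf 1^T/N$ and $E_k=\Pi J^k$. For any matrix $Z$ with $N$ columns, we write
$$Z_f=ZE_0,\quad Z_p=\begin{pmatrix}ZE_1\\ \vdots\\ ZE_L\end{pmatrix},\quad \mathbf Z=\begin{pmatrix}Z_f&0\\0&Z_p\end{pmatrix},\quad \Omega=\begin{pmatrix}0&I_N\\I_N&0\end{pmatrix}.$$
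The positive eigenvalues of $\mathbf Z\Omega\mathbf Z^T$ are the nonzero singular values of $Z_fZ_p^T$. With $Y=(y_1,\dots,y_N)$ we have $Y_fY_p^T=N(\hat R_1,\dots,\hat R_L)$. Hence the $\hat\lambda_j/d_N$ are the squared singular values of $Y_fY_p^T/\nu_N^2$.

Finally, $P_f=E_0^TE_0$ and $P_p=\frac1L\sum_{k=1}^LE_k^TE_k$. Both lie between $0$ and $I$, and differ from $I$ by a matrix of bounded rank.

**Tools.** Latała's inequality [19] gives $\mathbb E\|\Xi\|\le\kappa(\sqrt M+\sqrt N)$.

**Lemma 1.1.** *For some $a\in(0,1/4)$, one can modify $\Xi$ on an event of vanishing probability, keeping the above assumptions, so that its entries are bounded by $2(MN)^{1/4-a}$.*

The proof is in Appendix A. We assume this bound from now on.

Consider a real symmetric $D\times D$ matrix
$$X=A_0+\sum_i\zeta_iA_i,\tag{1.4}$$
where the $A_i$ are deterministic and symmetric, and the $\zeta_i$ are independent with mean 0 and variance 1. Put $\eta(Z)=\sum_iA_iZA_i$ and
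$$\sigma^2=\|\eta(I)\|,\qquad w^2=\sup_{\|C\|_F\le1}\sum_i|\operatorname{Tr}A_iC|^2,\qquad b=\max_i\operatorname{ess\,sup}\|\zeta_iA_i\|.$$
Let $X^{g}$ be (1.4) with standard Gaussian $\zeta_i$. Let $X^{\rm free}=A_0\otimes1+\sum_iA_i\otimes \mathsf s_i$, where the $\mathsf s_i$ are free standard semicircular elements.

**Proposition 1.1** ([16], [17]). *There is a universal $\kappa$ such that the following hold for all $t>0$.*

1. *With probability at least $1-e^{-t^2}$, the spectrum of $X^g$ lies within distance $\kappa(\sqrt{\sigma w}\,(\log D)^{3/4}+wt)$ of the spectrum of $X^{\rm free}$.*
2. *For any coupling, with probability at least $1-De^{-t}$, the Hausdorff distance between the spectra of $X$ and $X^g$ is at most $\kappa(w\sqrt t+b^{1/3}\sigma^{2/3}t^{2/3}+bt)$.*

A sequence (1.4) is *admissible* if $D\to\infty$, $\sigma$ is bounded, and $w+b=O(D^{-a'})$ for some $a'>0$. Both errors then tend to 0 for $t=2\log D$.

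A sequence $X_N$ of random symmetric matrices is *regular* if, for some $\kappa$, w.h.p. $X_N$ is invertible and $\|X_N^{-1}\|\le\kappa$. Suppose that $X_N(t)$ is 1-Lipschitz in $t$ and regular at each point of a compact set. Then w.h.p. it is invertible on the whole set, since finitely many intervals $(t-1/\kappa_t,t+1/\kappa_t)$ cover it. We call this the *covering argument*.

Let $T_N$ be bounded, deterministic and symmetric. We say that $X_N$ is *governed by* $T_N$ if it is regular and if
$$\begin{pmatrix}X_N&u_N\\u_N^T&u_N^TT_Nu_N+t\end{pmatrix}\tag{1.5}$$
is regular for every real $t\neq0$ and every bounded deterministic sequence $u_N$.

**Lemma 1.2.** *If $X_N$ is governed by $T_N$, then $u^T(X_N^{-1}-T_N)u'\to0$ for every pair of vectors that is independent of $X_N$ and bounded in probability. The same holds for any average of such terms over deterministic unit vectors.*

**Proof.** Let $u$ be deterministic and bounded. The matrix (1.5) is singular at $t=u^T(X_N^{-1}-T_N)u$, and w.h.p. this number has modulus at most some $\kappa$. The covering argument on $\{\epsilon\le|t|\le\kappa\}$ shows that it tends to 0. Polarization handles two different vectors.

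Since the sequences of vectors are arbitrary, the convergence in probability is uniform over deterministic unit vectors. Conditioning gives the statement for random vectors. On the event $\|X_N^{-1}\|\le\kappa$ the convergence also holds uniformly in $L^1$, which gives the statement for averages. $\blacksquare$

**Lemma 1.3.** *Let $X_N$ be admissible. Let $T_N$ be bounded, deterministic, symmetric and invertible, and put $\Psi(Z)=\eta(T_NZT_N)$. Assume that*
$$T_N^{-1}+\eta(T_N)-A_0\to0,\qquad \|\Psi^k(I)\|\le\kappa\kappa_0^k\ \text{ for all $k$ and all large $N$}.$$
*Then $X_N$ is governed by $T_N$.*

The proof is in Appendix B.

## II. The noise eigenvalues and the conjecture

### A. The limiting equations.

Consider the system
$$\alpha=\int\frac{t\,d\omega(t)}{z-t\tilde\beta},\qquad \beta=L\int\frac{t\,d\omega(t)}{z-t\tilde\alpha},\qquad(\tilde\alpha,\tilde\beta)=\frac{1-\tau}{1-\tau\alpha\beta}\,(\alpha,\beta).\tag{2.1}$$
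Expanding the fractions in geometric series determines recursively a unique solution in power series of $1/z$ without constant term. The coefficients are nonnegative, with $\alpha=\bar t/z+\dots$ and $\beta=L\bar t/z+\dots$. The series converge for large $z$ by the implicit function theorem. Put
$$h=\frac{\alpha\beta}{1-\tau\alpha\beta},$$
and let $\sqrt{x_+}$ be the infimum of the $z>0$ at which the series $h$ converges.

**Lemma 2.1.** *We have $x_+>0$. For $z>\sqrt{x_+}$, all these series converge and solve (2.1). Moreover $\tau\alpha\beta<1$ and $t_+\max(\tilde\alpha,\tilde\beta)<z$.*

**Proof.** The coefficients are nonnegative, so the identities between series can be evaluated in $[0,\infty]$ at any $z>0$. If $h=\sum_{k\ge0}\tau^k(\alpha\beta)^{k+1}$ is finite, then $\alpha$ and $\beta$ are finite and $\tau\alpha\beta<1$.

The finiteness of $\alpha=\sum_kz^{-k-1}\tilde\beta^k\int t^{k+1}d\omega$ forces $t_+\tilde\beta\le z$. Likewise $t_+\tilde\alpha\le z$. Using this at a slightly smaller $z$ makes both inequalities strict.

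For small $z$, the inequality $\tau\alpha\beta<1$ fails if $\tau>0$, and $t_+\tilde\beta\le z$ fails if $\tau=0$. Hence $x_+>0$. $\blacksquare$

For $x=z^2>x_+$, put $\theta(x)=\tau\alpha\beta$, and let $\theta_+=\lim_{x\downarrow x_+}\theta(x)$. If $\tau>0$, then $\theta$ decreases strictly to 0. For $\rho\in(0,1]$, define
$$\phi(\rho)=\begin{cases}\theta^{-1}(\rho^2)&\text{if }\rho^2<\theta_+,\\ x_+&\text{otherwise.}\end{cases}\tag{2.2}$$

These quantities are explicit when $R_N=I$. Then (2.1) gives $z\alpha=1+(1-\tau)h$ and $z\beta=L+(1-\tau)h$. Since $\alpha\beta=h/(1+\tau h)$, we obtain
$$x=\psi(h):=\frac{(1+\tau h)\,(1+(1-\tau)h)\,(L+(1-\tau)h)}{h}.\tag{2.3}$$
The function $\psi$ is convex on $(0,\infty)$. By Lagrange inversion, $x_+=\inf_{h>0}\psi(h)$ and $h$ lies on the decreasing branch of $\psi$. For $\tau>0$ and $\rho<1$, it follows that
$$\phi(\rho)=\psi(h_\rho)>x_+\ \text{ if }\ \psi'(h_\rho)<0,\qquad\text{where } h_\rho=\frac{\rho^2}{\tau(1-\rho^2)}.\tag{2.4}$$

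### B. In the absence of factors.

Let $B$ be a deterministic $M\times M$ matrix such that $R=BB^T$ has limit eigenvalue distribution $\omega$ and $\|R\|\to t_+$. We shall need $B=R_N^{1/2}$ and $B=(I-A_NA_N^T)R_N^{1/2}$.

Put $W=B\Xi/\nu_N$. Let $\lambda_1^W\ge\lambda^W_2\ge\dots$ be the squared singular values of $W_fW_p^T$. For $z>\sqrt{x_+}$, define
$$T_1=\begin{pmatrix}z-\tilde\beta R&0\\0&I_L\otimes(z-\tilde\alpha R)\end{pmatrix}^{-1},\qquad T_2=\begin{pmatrix}-\sqrt\tau\alpha P_f&I\\I&-\sqrt\tau\beta P_p\end{pmatrix}^{-1}.$$
By Lemma 2.1, $T_1$ is bounded for large $N$. So is $T_2$, because $\|(I-\Omega T_2^{-1})^2\|\le\tau\alpha\beta<1$. Replacing $P_f$ and $P_p$ by $I$ changes $T_2$ by a matrix of bounded rank, and gives
$$T_2^0=\frac1{1-\tau\alpha\beta}\begin{pmatrix}\sqrt\tau\beta&1\\1&\sqrt\tau\alpha\end{pmatrix}\otimes I_N.\tag{2.5}$$

When $\tau=0$ the norm of $W$ diverges, so we first compare $W_fW_p^T$ with a Gaussian matrix.

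**Lemma 2.2.** *Let $\tau=0$. Let $\Phi(Z)=A_0+U_1ZU_2^T+U_2Z^TU_1^T$ be a deterministic map into symmetric matrices of size comparable to $M$, with $U_1,U_2$ bounded. There is an $M\times LM$ standard Gaussian matrix $G$ such that the Hausdorff distance between the spectra of $\Phi(\Xi_f\Xi_p^T/\nu_N^2)$ and $\Phi(G/\sqrt M)$ tends to 0.*

The proof is in Appendix C.

**Proposition 2.1.** *Let $z>\sqrt{x_+}$.*

1. *If $\tau>0$, then $\mathbf X(z)=\begin{pmatrix}zI&\mathbf W\\ \mathbf W^T&\Omega\end{pmatrix}$ is governed by $T_1\oplus T_2$.*
2. *If $\tau=0$, then $z-\mathbf W\Omega\mathbf W^T$ is governed by $T_1$.*

**Proof.** 1) Here $N=O(M)$ and $\nu_N^2\asymp M$. Thus $\sigma=O(1)$, $w^2=O(1/M)$ and $b=O(M^{-2a})$, so $\mathbf X(z)$ is admissible. We have
$$\eta(Z_1\oplus Z_2)=\mathbb E(\mathbf WZ_2\mathbf W^T)\oplus\mathbb E(\mathbf W^TZ_1\mathbf W).$$
To evaluate it, we use
$$\mathbb E(WCW^T)=\frac{1-\tau_N}{\sqrt{\tau_N}}\,\frac{\operatorname{Tr}C}{N}\,R,\qquad \mathbb E(W^TCW)=\sqrt{\tau_N}\,\frac{\operatorname{Tr}RC}{M}\,I_N.$$
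Since $N^{-1}\operatorname{Tr}E_kE_l^T=\mathbf 1_{k=l}+O(1/N)$, different lags do not interact. Equations (2.1) and (2.5) then give
$$\mathbb E(\mathbf WT_2\mathbf W^T)=z-T_1^{-1}+o(1),\qquad \mathbb E(\mathbf W^TT_1\mathbf W)=\Omega-T_2^{-1}+o(1).\tag{2.6}$$
This is the first condition of Lemma 1.3.

For the second condition, put $Z_i=\partial_z(T_i^{-1})$, so that $\partial_zT_i=-T_iZ_iT_i$. The blocks of $\partial_zT_1$ are bounded continuous functions of $R$. The matrix $\partial_z(T_2-T_2^0)$ has bounded rank and norm. The calculation leading to (2.6) therefore applies to the derivatives, and yields
$$\Psi(Z_1\oplus0)=0\oplus(Z_2+o(1)),\qquad\Psi(0\oplus Z_2)=(Z_1-I+o(1))\oplus0.$$
As $\tilde\alpha$ and $\tilde\beta$ are nonincreasing in $z$, we have $I\le Z_1\le\kappa I$. Hence $\Psi^2(Z_1\oplus0)\le\kappa_0(Z_1\oplus0)$ for large $N$.

The map $\Psi$ is positive and bounded. Both $I\oplus0$ and $\Psi(0\oplus I)$ are at most $\kappa(Z_1\oplus0)$. So $\Psi^k(I)$ decays geometrically, and Lemma 1.3 applies.

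2) Lemma 2.2 applies to $z-\mathbf W\Omega\mathbf W^T$ and to its bordered versions (1.5). We may thus replace $W_fW_p^T$ by $BG(I_L\otimes B^T)/\sqrt M$. The resulting model is admissible. Since $\tilde\alpha=\alpha$ and $\tilde\beta=\beta$,
$$\eta(T_1)=\beta R\oplus(I_L\otimes\alpha R)+o(1)=z-T_1^{-1}+o(1).$$
The same calculation for the derivative gives $\Psi(Z_1)=Z_1-I+o(1)\le\kappa_0Z_1$. Lemma 1.3 applies again. $\blacksquare$

**Theorem 2.1.** *For every sequence of indices $j=o(\min(M,N))$, we have $\lambda_j^W\to x_+$. If moreover $R\ge t_-I$, then for each $\kappa_0<1$ there is $\epsilon>0$ such that, w.h.p., $\lambda^W_j>\epsilon$ for all $j\le\kappa_0\min(M,N)$.*

**Proof.** *Upper bound.* The matrices of Proposition 2.1 are singular exactly when $z^2$ is one of the $\lambda_j^W$. By the covering argument, a given compact subset of $(x_+,\infty)$ w.h.p. contains no $\lambda_j^W$. Also $\lambda_1^W=O_P(1)$, by Latała's inequality if $\tau>0$ and by Lemma 2.2 if $\tau=0$. Therefore $\lambda_1^W\le x_++o_P(1)$.

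*Lower bound.* Put
$$\mathbf Q(z)=(z-\mathbf W\Omega\mathbf W^T)^{-1},\qquad\mathbf K(z)=(\Omega-\mathbf W^T\mathbf W/z)^{-1}=\Omega+\Omega\mathbf W^T\mathbf Q(z)\mathbf W\Omega.\tag{2.7}$$
These are the diagonal blocks of $\mathbf X(z)^{-1}$. If $\mathbf Q_{ff}$ is the upper left $M\times M$ block of $\mathbf Q$, then
$$\sum_j\frac{\lambda_j^W}{z^2-\lambda_j^W}=z\operatorname{Tr}\mathbf Q_{ff}-M=\tfrac12\operatorname{Tr}(\Omega\mathbf K)-N.$$
Let $m_N=MN/(M+N)$ and $\hat\mu_N=m_N^{-1}\sum_j\lambda_j^W\delta_{\lambda_j^W}$. Apply Lemma 1.2 to the first trace if $\tau=0$, and to the second if $\tau>0$. In both cases,
$$\int\frac{d\hat\mu_N(\lambda)}{z^2-\lambda}\to h,\qquad z>\sqrt{x_+}.\tag{2.8}$$

From any subsequence, extract one along which the upper bound and (2.8), for rational $z$, hold almost surely. Every weak limit point $\mu$ of $\hat\mu_N$ is then carried by $[0,x_+]$, and its moments are the coefficients of $h$.

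So $\mu$ is unique and deterministic, and $\max\operatorname{supp}\mu=x_+$ by the definition of $x_+$. Each neighbourhood of $x_+$ thus contains w.h.p. at least a fixed multiple of $m_N$ eigenvalues. Since $m_N\asymp\min(M,N)$, the first statement follows.

*Second statement.* Multiplication by $B$ and $I_L\otimes B^T$ shrinks singular values by at most the factor $t_-$. It therefore suffices to treat $B=I$.

By analytic continuation, $h(x)=\int(x-\lambda)^{-1}d\mu$ satisfies (2.3) for $x<0$. Moreover,
$$-h(-\epsilon)=\lim_N\ m_N^{-1}\sum_{j\le\min(M,N)}\frac{\lambda_j^W}{\lambda_j^W+\epsilon}\ \le\ \lim_N\frac{\min(M,N)}{m_N}=\frac1{\max(\tau,1-\tau)}.$$
As $\epsilon\downarrow0$, $h(-\epsilon)$ has a finite limit, which must be a root of the numerator of (2.3). Every such root has modulus at least $1/\max(\tau,1-\tau)$.

Hence the average of $\lambda_j^W/(\lambda_j^W+\epsilon)$ over $j\le\min(M,N)$ has a limit arbitrarily close to 1 for small $\epsilon$. If $\lambda^W_j\le\epsilon$ for some $j\le\kappa_0\min(M,N)$, this average is at most $(1+\kappa_0)/2$. This proves the statement. $\blacksquare$

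### C. Proof of the conjecture.

Take $B=R_N^{1/2}$ and $P=I-A_NA_N^T$. The matrices $Y_fY_p^T/\nu_N^2$ and $W_fW_p^T$ become equal after multiplication by $P$ on the left and $I_L\otimes P$ on the right. In suitable bases, this operation deletes $r$ rows and $Lr$ columns. Interlacing gives
$$\hat\lambda_{j+(L+1)r}/d_N\le\lambda_j^W,\qquad\lambda^W_{j+(L+1)r}\le\hat\lambda_j/d_N.\tag{2.9}$$
Combining (2.9) with Theorem 2.1 proves the following result.

**Theorem 2.2.** *Let the factors be arbitrary, possibly dependent on the noise. For every sequence of indices with $j>(L+1)r$ and $j=o(\min(M,N))$,*
$$\hat\lambda_j/d_N\to x_+\qquad\text{and}\qquad\hat\lambda_{j+1}/\hat\lambda_j\to1.$$
*In particular, conjecture (1.3) holds.*

The convergence of the ratios does not require $\tau_N$ to converge, since one can argue along subsequences.

## III. The leading eigenvalues in the presence of factors

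### A. Factor model and further assumptions.

**Assumption 3.1.** *We have $x_n=\sqrt{s_N}f_n$, where $s_N/(1+c_N)\to\infty$. The sequence $(f_n)$, whose law may depend on $N$, is independent of the noise and has uniformly bounded second moments. Its centred sample autocovariances at lags $0,\dots,L$ tend to deterministic matrices $\Gamma_0,\dots,\Gamma_L$. With $\Gamma_{-k}=\Gamma_k^T$, put*
$$\Gamma_{f|p}=(\Gamma_1,\dots,\Gamma_L),\qquad\Gamma_p=(\Gamma_{l-k})_{k,l=1}^L.$$
*The matrix $\Gamma_{f|p}$ has rank $r$, and $\Gamma_p>0$.*

In [2], $s_N=M^{1-\delta}$. For $\delta<1$, our condition on $s_N$ reads $M^\delta/N\to0$. It always holds for strong factors, that is, for $\delta=0$.

Three families of positive numbers will appear:

- $\gamma_1\ge\dots\ge\gamma_r$, the eigenvalues of $\Gamma_{f|p}\Gamma_{f|p}^T$;
- $\chi_1\ge\dots\ge\chi_{(L-1)r}$, the eigenvalues of the compression of $\Gamma_p$ to $\ker\Gamma_{f|p}$;
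- $\rho_1\le\dots\le\rho_r$, the singular values of $\Gamma_0^{-1/2}\Gamma_{f|p}\Gamma_p^{-1/2}$, in increasing order.

The $\rho_j$ are the canonical correlation coefficients between $f_n$ and $(f_{n-1},\dots,f_{n-L})$.

### B. General approach.

From now on $B=(I-A_NA_N^T)R_N^{1/2}$. Put
$$\epsilon_N=\frac{\sqrt{d_N}}{s_N},\qquad F=\frac{A_N^TY}{\sqrt{Ns_N}},\qquad C=\mathbf W\Omega\mathbf F^T.$$
Note that $\epsilon_N/\sqrt{\tau_N}=(1+c_N)/s_N\to0$.

We have $Y/\nu_N=\epsilon_N^{-1/2}A_NF+W$ and $A_N^TW=0$. Let $Z$ be obtained by stacking $\epsilon_N^{-1/2}F$ over $W$. Then $Z^TZ=Y^TY/\nu_N^2$, so the nonzero $\hat\lambda_j/d_N$ are the squares of the positive eigenvalues of $\mathbf Z\Omega\mathbf Z^T$.

If $z>\sqrt{\lambda_1^W}$, the noise block of $z-\mathbf Z\Omega\mathbf Z^T$ is positive definite. Its Schur complement is $H_N(z)/\epsilon_N$, where
$$H_N(z)=\epsilon_Nz\,I-\mathbf F\mathbf K(z)\mathbf F^T=\epsilon_Nz\,I-\mathbf F\Omega\mathbf F^T-C^T\mathbf Q(z)C.\tag{3.1}$$
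This matrix has size $(L+1)r$ and plays the role of the small matrix of [1]. Additivity of inertia gives
$$\#\{j:\hat\lambda_j>z^2d_N\}=\text{the number of negative eigenvalues of }H_N(z).\tag{3.2}$$

**Lemma 3.1.** *Let $F^0=(f_1,\dots,f_N)/\sqrt N$. Then $F-F^0\to0$, and*
$$F_fF_f^T\to\Gamma_0,\qquad F_fF_p^T\to\Gamma_{f|p},\qquad F_pF_p^T\to\Gamma_p.$$
*Moreover $F_i(I-P_j)\to0$ for $i,j\in\{f,p\}$, and*
$$C^TC/\sqrt{\tau_N}\to\bar t\,(L\Gamma_0\oplus\Gamma_p).$$

The proof is in Appendix D.

### C. Asymptotic behaviour of the first $(L+1)r$ eigenvalues.

**Theorem 3.1.** *Under Assumption 3.1,*

1. *$\hat\lambda_j/s_N^2\to\gamma_j$ for $1\le j\le r$;*
2. *$\hat\lambda_{r+j}/(s_Nc_N)\to\bar t\,\chi_j$ for $1\le j\le(L-1)r$;*
3. *$\hat\lambda_{Lr+j}/d_N\to\phi(\rho_j)$ for $1\le j\le r$.*

**Proof.** By Lemma 3.1,
$$\mathbf F\Omega\mathbf F^T\to\mathbf \Gamma=\begin{pmatrix}0&\Gamma_{f|p}\\ \Gamma_{f|p}^T&0\end{pmatrix}.$$
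The matrix $\mathbf\Gamma$ has $r$ positive and $r$ negative eigenvalues. We evaluate (3.2) on each of the three scales. It suffices to consider thresholds that differ from the claimed limits.

1) Take $z=u/\epsilon_N$ with $u>0$, so that $z^2d_N=u^2s_N^2$. Then $z\to\infty$, $\mathbf Q(z)\to0$ and $H_N(z)\to uI-\mathbf\Gamma$. The count (3.2) is w.h.p. $\#\{j:\gamma_j>u^2\}$.

2) Take $z^2=u^2\sqrt{\tau_N}/\epsilon_N$, so that $z^2d_N=u^2s_Nc_N$. Again $z\to\infty$, so $z\mathbf Q(z)\to I$. This time $\epsilon_Nz\to0$, and
$$H_N(z)=-\mathbf F\Omega\mathbf F^T+\epsilon_Nz\left[I-u^{-2}\bar t\,(L\Gamma_0\oplus\Gamma_p)+o_P(1)\right].$$
Split the space into the range and the kernel of $\mathbf F\Omega\mathbf F^T$. The compression of $H_N(z)$ to the range has w.h.p. a bounded inverse and $r$ negative eigenvalues. Its Schur complement is $\epsilon_Nz$ times the compression of the bracket to the kernel, plus $O_P(\epsilon_N^2z^2)$.

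The kernel is $\{0\}\oplus\ker(F_fF_p^T)$, which tends to $\{0\}\oplus\ker\Gamma_{f|p}$. The count is thus w.h.p. $r+\#\{j:\bar t\chi_j>u^2\}$.

3) Fix $z>\sqrt{x_+}$. If $\tau=0$, then $C\to0$ and $H_N(z)\to-\mathbf\Gamma$. So w.h.p. $H_N(z)$ has at least $r$ positive eigenvalues, and the count is at most $Lr$.

Suppose that $\tau>0$. Then $\mathbf K(z)$ is bounded w.h.p., so we may replace $F$ by $F^0$, which is independent of the noise. Proposition 2.1 and Lemma 1.2 then allow us to replace $\mathbf K(z)$ by $T_2$. Next,
$$\mathbf F(T_2-T_2^0)=-\sqrt\tau\,\mathbf FT_2^0\,\big[\alpha(I-P_f)\oplus\beta(I-P_p)\big]\,T_2\to0$$
by Lemma 3.1. We conclude that
$$H_N(z)\to-\frac1{1-\tau\alpha\beta}\begin{pmatrix}\sqrt\tau\beta\,\Gamma_0&\Gamma_{f|p}\\ \Gamma_{f|p}^T&\sqrt\tau\alpha\,\Gamma_p\end{pmatrix}.$$
The lower diagonal block of this limit is negative definite. Its Schur complement is a positive multiple of $\Gamma_{f|p}\Gamma_p^{-1}\Gamma_{f|p}^T-\theta(z^2)\Gamma_0$. The count is therefore w.h.p. $Lr+\#\{j:\rho_j^2<\theta(z^2)\}$.

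In both cases, Theorem 2.2 gives $\hat\lambda_{Lr+j}/d_N\ge x_+-o_P(1)$. The third statement now follows from (2.2). $\blacksquare$

**Remark 3.1.** The outliers of the third group come from the *small* canonical correlations. For $L=1$, $R_N=I$ and $c_N\to c\in(0,\infty)$, (2.3) gives
$$\theta_+=\frac{2c}{2c+1+\sqrt{1+8c}}.$$
This agrees with the large-power limit of the condition under which one autoregressive signal creates two outliers in [1, Section II].

## IV. The ratio estimator

### A. Its limit, and a consistent modification.

Assumption 3.1 is in force. The search range in (1.2) satisfies $Lr\le j_N\le\kappa_0\min(M,N)$ for some $\kappa_0<1$. This includes the choice $j_N=M/2$ of [2] when $\limsup c_N<2$. For $L\ge2$, put
$$\Delta=\frac{\tau\,\bar t^{\,2}\,\chi_1\,\chi_{(L-1)r}}{\gamma_r\,\phi(\rho_1)}.\tag{4.1}$$

**Theorem 4.1.** *If $L=1$, then $\hat r=r$ w.h.p. If $L\ge2$, then w.h.p.*
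$$\hat r=r\ \text{ if }\Delta<1,\qquad\hat r=Lr\ \text{ if }\Delta>1.$$
*In particular, $\hat r$ is consistent when $M/N\to0$.*

**Proof.** Write $q_j=\hat\lambda_{j+1}/\hat\lambda_j$. By Theorem 3.1, $q_j$ has a positive limit for $j<r$ and for $r<j<Lr$.

For $Lr<j\le j_N$, we have $q_j\ge\hat\lambda_{j_N+1}/\hat\lambda_{Lr+1}$. By (2.9) and Theorems 2.1 and 3.1, this exceeds a positive constant w.h.p.

If $L=1$, then $q_r=O_P(\epsilon_N^2)\to0$, and the result follows. If $L\ge2$, Theorem 3.1 gives
$$\frac{s_N}{1+c_N}\,q_r\to\frac{\tau\bar t\chi_1}{\gamma_r},\qquad\frac{s_N}{1+c_N}\,q_{Lr}\to\frac{\phi(\rho_1)}{\bar t\chi_{(L-1)r}}.$$
So both ratios tend to 0, and $q_r/q_{Lr}\to\Delta$. $\blacksquare$

The constant $\Delta$ does not involve $s_N$. Making all the factors stronger therefore does not restore consistency. A change of exponent does.

**Corollary 4.1.** *The estimator $\tilde r=\operatorname*{argmin}_{1\le j\le j_N}\hat\lambda_{j+1}/\hat\lambda_j^2$ is invariant under rescaling of the data. It equals $r$ w.h.p., for all $L$ and $\tau$.*

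**Proof.** The estimator minimizes the scale-free quantity $q_j\hat\lambda_r/\hat\lambda_j$. This quantity has a positive limit for $j<r$, and it tends to 0 for $j=r$. For $j>r$ it is at least $q_j/q_r$. By the previous proof, these last ratios are w.h.p. all larger than a positive constant. $\blacksquare$

### B. Particular cases and examples.

In the first two examples the noise is standard Gaussian and $s_N=M$. All the numbers are exact evaluations of (2.4) and (4.1).

**Factors of unequal variances.** Take $r\ge2$ independent AR(1) factors with the same nonzero coefficient and variances $g,1,\dots,1$, where $g\ge1$. Then $\chi_1$ is proportional to $g$, while $\chi_{(L-1)r}$, $\gamma_r$ and $\rho_1$ do not depend on $g$. If $L\ge2$ and $\tau>0$, we thus have $\Delta>1$ for a large enough constant $g$.

**Corollary 4.2.** *Let $r\ge2$. The estimator (1.2) is consistent for all factor processes satisfying Assumption 3.1 if and only if $L=1$ or $M/N\to0$.*

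For instance, let $M=N$ and $r=L=2$, with autoregressive coefficient $1/2$. Then
$$\gamma_2=\tfrac5{16},\qquad(\chi_1,\chi_2)=(\tfrac{3g}5,\tfrac35),\qquad\rho_1^2=\tfrac14,\qquad\phi(\rho_1)=\psi(\tfrac23)=\tfrac{56}9.$$
This gives $\Delta=81g/875$. For a variance ratio $g\ge11$, the estimator w.h.p. reports four factors instead of two.

**A single factor.** Let $f$ have unit variance and satisfy $f_n=\frac12f_{n-1}-\frac12f_{n-2}+e_n$, with i.i.d. Gaussian $e_n$. Take $L=2$ and $M=3N$. Then $\Gamma_{f|p}=(\frac13,-\frac13)$, and
$$\gamma_1=\tfrac29,\qquad\chi_1=\tfrac43,\qquad\rho_1^2=\tfrac13,\qquad\phi(\rho_1)=\psi(\tfrac23)=\tfrac{91}{16}.$$
Hence $\Delta=96/91$ and $\hat r\to2$. Moreover $\psi'(2/3)<0$, so $\hat\lambda_4/\hat\lambda_3\to x_+/\phi(\rho_1)<1$. The index $j=(L+1)r$ therefore cannot be included in (1.3).

**A spiked noise covariance.** Let $\tau<1$ and $m=(L+1)r+1$. Take $R_N=tI_m\oplus I_{M-m}$, and let $A_N$ be supported on the last $r$ coordinates.

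In $(\hat R_1,\dots,\hat R_L)$, keep the first $m$ rows and the columns of the coordinates $m+1,\dots,M-r$. By (D.1) below, the product of this submatrix with its transpose is $tLc_N(I_m+o_P(1))$. So $\hat\lambda_m/d_N\ge(1-\tau)tL-o_P(1)$, and this bound exceeds $x_+$ for large $t$.

On the other hand, the spikes can be viewed as $m$ further factors added to a noise of covariance $I$. Theorem 2.2 then gives $\hat\lambda_j/d_N\to x_+$ for fixed $j>(L+1)(r+m)$. Some ratio of fixed index $j\ge m$ thus fails to tend to 1. The no-spike assumption cannot be dropped from (1.3).

## V. Conclusion

The conjecture of Lam and Yao holds for any number of lags, any factor process and any relative growth of $M$ and $N$, under our assumptions on the noise. Their estimator can nevertheless be inconsistent. The cross terms between factors and noise create $(L-1)r$ intermediate eigenvalues, and (4.1) decides which of the two resulting gaps is selected. Squaring the denominator of the ratio removes the difficulty.

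We have not treated the boundary case $\Delta=1$, which depends on second-order fluctuations. Sections III and IV also assume that the factors are independent of the noise and have variances of the same order. Theorem 2.2 needs neither restriction.

## Appendix

### A. Proof of Lemma 1.1

Choose $a>0$ with $(1/4-a)q>1$. Put $\ell=(MN)^{1/4-a}$ and $\pi=\kappa\ell^{-q}$, where $\kappa$ bounds the $q$-th moments.

For an entry $\xi$, let $\mathcal E$ be the union of $\{|\xi|>\ell\}$ and an independent event of probability $\pi$. Then $\pi\le\mathbb P(\mathcal E)\le2\pi$ and $\mathbb E(\xi^2\mid\mathcal E)\le1+\ell^2$.

On $\mathcal E$, replace $\xi$ by its conditional mean plus or minus its conditional standard deviation, with an independent fair sign. The new variable has mean 0 and variance 1. Its modulus is at most $2\ell$, and its $q$-th moment remains bounded. We do this independently for all entries. The probability of any change is at most $2MN\pi\to0$. $\blacksquare$

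### B. Proof of Lemma 1.3

Realize $\mathsf s_i=l_i+l_i^*$, where the $l_i$ are the creation operators on the full Fock space. They satisfy $l_i^*l_j=\mathbf 1_{i=j}$. Identify a matrix $Z$ with $Z\otimes1$, and put $\mathcal L=\sum_iA_i\otimes l_i$. Then $\mathcal L^*Z\mathcal L=\eta(Z)$. Writing $T=T_N$, we obtain
$$X':=(1+\mathcal L^*T)\,T^{-1}(1+T\mathcal L)=T^{-1}+\eta(T)+\mathcal L+\mathcal L^*=X^{\rm free}+o(1).$$

By induction, $((T\mathcal L)^k)^*(T\mathcal L)^k=\Psi^k(I)$. The Neumann series thus shows that $(1+T\mathcal L)^{-1}$ exists and is uniformly bounded. The same holds for
$$X'^{-1}=(1+T\mathcal L)^{-1}\,T\,(1+\mathcal L^*T)^{-1},$$
and hence for $(X^{\rm free})^{-1}$. By Proposition 1.1, $X_N$ is regular.

Now view a bounded vector $u$ as an operator from the Fock space to its tensor product with $\mathbb C^D$. We have
$$\|\mathcal L^*Tu\|^2=\|\eta(Tuu^TT)\|\le w^2\|Tu\|^2\to0.$$
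Therefore $(1+\mathcal L^*T)^{-1}u=u+o(1)$, and $u^T(X^{\rm free})^{-1}u=u^TTu+o(1)$ in operator norm.

The free model of (1.5) thus has Schur complement $t+o(1)$, and its inverse is bounded. The matrix (1.5) is admissible, so it is regular by Proposition 1.1. $\blacksquare$

### C. Proof of Lemma 2.2

*A Gram estimate.* Let $V$ be an $M'\times N'$ matrix formed from distinct entries of $\Xi$, with $M'=O(M)$ and $N'\asymp N$. We claim that
$$VV^T/N'\to I.\tag{C.1}$$
For $t\ne1$, apply Lemma 1.3 to
$$X=\begin{pmatrix}tI&V/\sqrt{N'}\\V^T/\sqrt{N'}&I\end{pmatrix},\qquad T=(t-1)^{-1}I\oplus I.$$
This model is admissible. Both $T^{-1}+\eta(T)-A_0$ and $\Psi^2(I)$ are $O(M/N)$. So $X$ is regular. It is singular exactly when $t$ is an eigenvalue of $VV^T/N'$. The covering argument and Latała's inequality now give (C.1).

*Reduction to cyclic lags.* Let $m=2L+1$ and $N'=\lfloor N/m\rfloor$. The $k$-th block of $\Xi_f\Xi_p^T$ is $\Xi E_0E_k^T\Xi^T$. Replace $E_0E_k^T$ by the corresponding cyclic shift on the first $mN'$ coordinates.

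The difference has bounded rank and norm. Since $\mathbb E\|\Xi u\|^2=M\|u\|^2$, the error after normalization is $O_P(M/\nu_N^2)\to0$. Also $\nu_N^2/\sqrt{mMN'}\to1$, and this factor can be absorbed in $U_1$. We may therefore work with the blocks
$$(mMN')^{-1/2}\sum_{n\bmod mN'}\xi_{n+k}\xi_n^T,\qquad k=1,\dots,L.$$

*Decoupling.* Colour each time $n$ by its residue in $\{0,\dots,m-1\}$. Split each of the $L$ sums according to the colour of $n$. This gives $mL=\binom m2$ terms, one for each pair of distinct colours. Assign each term to the larger of its two colours.

Let $\Xi_g$ collect the columns of colour $g$. Up to transposition, the terms assigned to $g$ are the $g$ square blocks of
$$Z_g=(mMN')^{-1/2}\,\Xi_gV_g^T.$$
Here $V_g$ is obtained by stacking column permutations of $\Xi_0,\dots,\Xi_{g-1}$.

Let $G_g$ be independent $M\times gM$ standard Gaussian matrices. We replace $Z_g$ by $G_g/\sqrt{mM}$ successively for $g=m-1,\dots,1$. At step $g$, we condition on the colours below $g$ and on the Gaussian matrices already introduced. The image under $\Phi$ then has the form (1.4) in the entries of $\Xi_g$.

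By (C.1), w.h.p. $\|V_g\|^2\le2N'$. This gives $\sigma=O(1)$ and $w^2=O(1/M)$. Since $\operatorname{Var}\|\xi_n\|^2=O(M)$, Chebyshev's inequality and a union bound give $\max_n\|\xi_n\|\le(MN)^{1/4+a/2}$ w.h.p. With Lemma 1.1, this gives $b=O((MN)^{-a/2})$.

By the second part of Proposition 1.1, replacing $\Xi_g$ by a Gaussian matrix moves the spectrum by $o_P(1)$. After this replacement, $Z_g$ has the conditional law of
$$(mM)^{-1/2}G_g\,(V_gV_g^T/N')^{1/2}.$$
By (C.1), this matrix is $G_g/\sqrt{mM}+o_P(1)$, which completes step $g$.

At the end, each of the $L$ blocks is a sum of $m$ independent Gaussian matrices with entry variance $1/(mM)$. The blocks are independent, so together they form $G/\sqrt M$. $\blacksquare$

### D. Proof of Lemma 3.1

We have $\mathbb E\|F-F^0\|_F^2=O(1/s_N)$, so $F-F^0\to0$.

Each column of $F^0\Pi$ is $O(N^{-1/2})$ in $L^2$, and the columns sum to zero. The blocks of $F^0_iF_j^{0T}$ are sample autocovariances of $f$, up to a bounded number of terms of size $O_P(1/N)$. This gives the three stated limits.

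Next,
$$I-E_k^TE_k=(I-(J^k)^TJ^k)+(J^k)^T\mathbf 1\mathbf 1^TJ^k/N.$$
The first term projects on $k$ coordinates. For the second, $F^0E_l(J^k)^T\mathbf 1$ is the sum of all but a bounded number of the columns of $F^0\Pi$. Hence $F_i(I-P_j)\to0$.

For bounded deterministic $u,u'$, the pairs $((\Xi u)_i,(\Xi u')_i)$ are independent over $i$. They are centred and have bounded fourth moments. So $M^{-1}u^T\Xi^TB^TB\Xi u'$ has mean $M^{-1}\operatorname{Tr}(R)\,u^Tu'$ and variance $O(1/M)$. By conditioning,
$$u^TW^TWu'=\sqrt{\tau_N}\,\big(\bar t\,u^Tu'+o_P(1)\big)\tag{D.1}$$
for vectors independent of $W$ and bounded in probability. This gives the stated limit of $C^TC$ with $F^0$ in place of $F$.

It remains to return to $F$. Let $W'=R_N^{1/2}\Xi/\nu_N$. Then $F-F^0=\sqrt{\epsilon_N}A_N^TW'$ and $W=(I-A_NA_N^T)W'$. By Theorem 2.1,
$$\|\mathbf W\Omega(\mathbf F-\mathbf F^0)^T\|\le\sqrt{\epsilon_N}\,\|\mathbf W'\Omega\mathbf W'^T\|=O_P(\sqrt{\epsilon_N})=o_P(\tau_N^{1/4}).$$
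This does not affect the limit of $C^TC/\sqrt{\tau_N}$. $\blacksquare$
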